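\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\pts}{\mathcal P}
\newcommand{\lns}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1} }

\title{Upper bounds for incidences with no fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-fan consists of a point, $k$ lines through it, a line that misses it, and the $k$ points where this last line meets the others. We prove that $n$ points and $n$ lines in $\RR^2$ with no $k$-fan have $O\left((k/\log n)^{1/12}n^{4/3}\right)$ incidences. This confirms a conjecture recorded by Brass, Moser, and Pach and by Suk and Tomon, according to which the number is $o(n^{4/3})$ for every fixed $k$. The case $k=2$ is a theorem of Solymosi.

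In particular, every configuration that attains the Szemer\'edi--Trotter bound up to a constant contains a fan of size $\Omega(\log n)$. The proof also applies to pseudo-lines, and for these we show that $\log n$ is best possible.

Our double counting argument resembles one that Sheffer \cite{Sheffer16} applied to the integer points of a truncated paraboloid. The main step is to locate, inside an arbitrary configuration with many incidences, the divisor sum that governs the lattice example.
\end{abstract}

\section{Introduction}

Let $\pts$ be a set of points and let $\lns$ be a set of lines, both in $\RR^2$. We write $I(\pts,\lns)$ for the number of \emph{incidences}, that is, of pairs $(p,\ell)\in\pts\times\lns$ with $p\in\ell$. These pairs are the edges of the bipartite \emph{incidence graph}. The basic bound on their number is the following.

\begin{theorem}[Szemer\'edi and Trotter \cite{ST83}] \label{th:ST}
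If $|\pts|=m$ and $|\lns|=n$ then $I(\pts,\lns)=O\left(m^{2/3}n^{2/3}+m+n\right)$.
\end{theorem}

Sections of the integer lattice attain this bound (see Elekes \cite{Elekes02}), but little is known about what an extremal configuration must look like. One way to approach this question is to forbid a small subconfiguration and ask whether the bound drops.

A \emph{$k$-fan} in $(\pts,\lns)$ consists of distinct points $p_0,\ldots,p_k\in\pts$ and distinct lines $\ell_0,\ldots,\ell_k\in\lns$ such that $p_0\notin\ell_0$, and such that $p_0\in\ell_i$ and $p_i\in\ell_0\cap\ell_i$ for $1\le i\le k$. A $2$-fan is a triangle. The next theorem collects the earlier results that are closest to ours.

\begin{theorem} \label{th:Known}
Consider $n$ points and $n$ lines in $\RR^2$, and fix $k\ge 2$. \\
(a) (Solymosi \cite{Solymosi06}) If there are no $k+1$ points in general position with every two on a common line of the configuration, then there are $o(n^{4/3})$ incidences. In particular, this holds when there is no $2$-fan. \\
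(b) (Mirzaei and Suk \cite{MS21}) If there is no $k\times k$ grid, then there are $O(n^{4/3-\eps})$ incidences, where $\eps>0$ depends on $k$. \\
(c) (Suk and Tomon \cite{SukTomon21}) There exist configurations with no $k$-fan and with $n^{4/3-O(1/k)}$ incidences.
\end{theorem}

Solymosi conjectured that forbidding any fixed subconfiguration lowers the bound to $o(n^{4/3})$. Balko and Frankl \cite{BF24} disproved this, so the answer depends on what is forbidden. For $k$-fans with $k\ge 3$, the bound $o(n^{4/3})$ is a conjecture that goes back to the book of Brass, Moser, and Pach \cite{BMP05} and is restated in the last section of \cite{SukTomon21}. We are not aware of any earlier improvement on Theorem \ref{th:ST} for these fans.

Fans are a borderline case. In the incidence graph, a $k$-fan is a set of $k$ internally disjoint paths of length three with common ends. There are graphs with $\Theta(n^{4/3})$ edges and no cycles of length four or six \cite{Benson66}, so the forbidden subgraph alone does not give a saving. Theorem \ref{th:Known}(a) does not apply either, since a $3$-fan has three collinear points. In this paper we prove the conjecture, with an explicit saving.

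\begin{theorem} \label{th:Main}
Let $n,k\ge 2$. Let $\pts$ be a set of $n$ points and let $\lns$ be a set of $n$ lines, both in $\RR^2$, with no $k$-fan. Then
\[ I(\pts,\lns)=O\left(\left(\frac{k}{\log n}\right)^{1/12}n^{4/3}\right). \]
This bound remains true for pseudo-lines (defined below).
\end{theorem}

\parag{Remarks.} (a) The hidden constant is absolute, so we get $o(n^{4/3})$ whenever $k=o(\log n)$. \\
(b) Solymosi's proof for $k=2$ relies on the triangle removal lemma. Ours uses no regularity or removal lemma. \\
(c) By Theorem \ref{th:Known}(c), the logarithm cannot be replaced with a power of $n$ that is independent of $k$.
\medskip

A \emph{set of pseudo-lines} is a finite set of graphs of continuous functions $\RR\to\RR$, every two of which meet exactly once and cross at that point. Incidences and fans are defined as for lines. A generic projective transformation turns any finite set of lines into a set of pseudo-lines, without changing its incidences with a given finite point set. We derive Theorem \ref{th:Main} from the following statement, in which the two sets may have different sizes.

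\begin{theorem} \label{th:General}
There exist constants $c>0$ and $\Delta_0$ with the following property. Let $\pts$ be a set of $m$ points and let $\lns$ be a set of $n$ pseudo-lines. Set $I=I(\pts,\lns)$ and $\Delta=\min\{I/m,I/n\}$. If $\Delta\ge\Delta_0$ then $(\pts,\lns)$ contains a $k$-fan with
\[ k\ge c\left(\frac{I^3}{m^2n^2}\right)^{4}\log\Delta. \]
\end{theorem}

To obtain Theorem \ref{th:Main}, we may assume that $n$ is large and that $I>n^{5/4}$, since otherwise its bound is trivial. Then $\Delta>n^{1/4}$, and Theorem \ref{th:General} gives $k=\Omega\left(I^{12}n^{-16}\log n\right)$. In the same way, for fixed $k$ a configuration with no $k$-fan has $o(m^{2/3}n^{2/3})$ incidences whenever both $m^2/n$ and $n^2/m$ tend to infinity.

For pseudo-lines, the logarithm is the correct threshold.

\begin{theorem} \label{th:Sharp}
There is a constant $C$ such that, for every sufficiently large $n$, there exist $n$ points and $n$ pseudo-lines with $\Omega(n^{4/3})$ incidences and no $k$-fan with $k\ge C\log n$.
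\end{theorem}

\begin{corollary}
Fix a sufficiently small $\eps>0$. Among the configurations of $n$ points and $n$ pseudo-lines with at least $\eps n^{4/3}$ incidences, the minimum size of the largest fan is $\Theta_\eps(\log n)$.
\end{corollary}

Our double counting resembles that in Sheffer's lower bounds for incidences with hypersurfaces \cite{Sheffer16}, which build on work of Bourgain and Demeter \cite{BD15}. Sheffer counts the additive energy of the integer points on a truncated paraboloid in two ways. The lower bound comes from one small region where the contributions pile up. The upper bound comes from a dyadic decomposition, under the assumption that rich hyperplanes are scarce. Comparing the two forces rich hyperplanes to exist. The multiplicities in that construction count lattice points on conics, so they are governed by the divisor function, and they are reduced by a random choice.

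We use double counting to force a point and a line that are joined by many paths. The difficulty is that we are not given a lattice. In place of integer coordinates we use the order of the points along each line and the order of the lines around each point. Our small region consists of the point-line pairs that are close in the crossing distance of Chazelle and Welzl \cite{CW89}. The idea of counting only tuples whose members are near each other is taken from \cite{Solymosi06} and from Solymosi and Zahl \cite{SZ24}. What is new here is that paths of $\Omega(\log\Delta)$ different shapes are shown to end in the \emph{same} small region.

The proof relies on three standard tools: the crossing lemma as used by Sz\'ekely \cite{Szekely97}, the zone theorem, and the sampling technique of Clarkson and Shor \cite{CS89}. In Section \ref{sec:Lattice} we examine the lattice example and randomize it to prove Theorem \ref{th:Sharp}. In Section \ref{sec:Zones} we study the crossing distance, and in Section \ref{sec:Proof} we prove Theorem \ref{th:General}.

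Two quantitative questions are not answered here. We do not know whether a fixed $k$ gives a power saving, even when $k=2$, and we have not tried to optimize the exponent $1/12$. Also, the curves in Theorem \ref{th:Sharp} are not straight. For lines, the smallest fan size that is compatible with $\Omega(n^{4/3})$ incidences lies between $\Omega(\log n)$ and the bound $n^{O(1/\log\log n)}$ that the lattice gives.

\section{Paths on the truncated parabola} \label{sec:Lattice}

For $p\in\pts$ and $\ell\in\lns$ with $p\notin\ell$, let $r(p,\ell)$ be the number of points of $\pts\cap\ell$ that lie on a common element of $\lns$ with $p$. This is the number of paths of length three between $p$ and $\ell$ in the incidence graph. A $k$-fan exists if and only if $r(p,\ell)\ge k$ for some such pair.

We begin with an informal look at the lattice, which shows what has to be counted. Write $[N]=\{1,\ldots,N\}$. Take the points of $[N]\times[2N^2]$ and the lines $y=ax+b$ with $(a,b)\in[N]\times[N^2]$. The shear $(x,y)\mapsto(x,y+x^2)$ turns these lines into translates of a parabola. Up to rescaling and boundary effects, $\sum r(p,\ell)^2$ is then $N^3$ times the additive energy of the integer points on a truncated parabola, with three summands on each side.

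A path from the point $(x_0,y_0)$ to the line $y=a_0x+b_0$ is specified by the slope $a$ of its middle line and the first coordinate $x$ of its middle point. These satisfy
\begin{equation} \label{eq:Hyperbola}
(a-a_0)(x-x_0)=v, \qquad \text{where } v=a_0x_0+b_0-y_0.
\end{equation}
Thus $r$ counts lattice points on a hyperbola. The average of $r$ over all pairs is $O(1)$, so a global count finds no large fan. However, only $O(N^5)$ pairs have $0<|v|\le N$. A typical incidence, out of $N^4$, is the middle edge of $\Theta(N\log N)$ paths that join such pairs, because this is the number of solutions to $ij\le N$ in positive integers. Some pair therefore has $r=\Omega(\log N)$. In Section \ref{sec:Proof} we carry out this count with no lattice.

The maximum of $r$ in this example is far above $\log N$, since some integers have many divisors. A random perturbation removes this effect.

\begin{proof}[Proof of Theorem \ref{th:Sharp}]
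Let $N=\lfloor(n/19)^{1/3}\rfloor$. For each integer $0\le i\le N+1$, choose $s_i$ and $t_i$ uniformly from $[i,i+1/2]$, all independently. Set $T(a,x)=\lfloor 8s_at_x\rfloor$, and note that
\begin{equation} \label{eq:Mixed}
\big|T(a,x)-T(a,x_0)-T(a_0,x)+T(a_0,x_0)-8(s_a-s_{a_0})(t_x-t_{x_0})\big|<2.
\end{equation}
For $(a,b)\in[N]\times[N^2]$, let $\gamma_{a,b}$ be the polygonal curve with vertices $(x,b+T(a,x))$, where $x=0,\ldots,N+1$. Let $\pts=[N]\times[19N^2]$. Since $0\le T\le 18N^2$ on $[N]^2$, every curve contains exactly $N$ points of $\pts$. This gives $N^4$ incidences.

Consecutive values of $s_i$ differ by at least $1/2$, and so do consecutive values of $t_i$. By \eqref{eq:Mixed}, the function $T(a,\cdot)-T(a_0,\cdot)$ is strictly increasing when $a>a_0$. Hence two curves meet at most once, and they cross if they meet at an interior point.

We complete the curves to $n$ pseudo-lines. Restrict them to an interval slightly larger than $[1,N]$, chosen so that no two meet at its ends, and add $n-N^3$ horizontal segments above them and above $\pts$. Extend all curves to the left by horizontal rays. On the right, if some two curves have not crossed yet then some two vertically adjacent curves have not crossed, and we let these cross. We repeat this until all pairs have crossed, and finish with horizontal rays. Finally, we add $n-19N^3$ points that lie on no curve. None of this creates an incidence.

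Consider a fan with $p_0=(x_0,y_0)$ and $\ell_0=\gamma_{a_0,b_0}$, and set $v=b_0+T(a_0,x_0)-y_0$. This is an integer with $|v|\le 19N^2$. Write $\sigma_a=s_a-s_{a_0}$ and $\tau_x=t_x-t_{x_0}$. If a curve $\gamma_{a,b}$ of the fan meets $\ell_0$ at a point with first coordinate $x$, then $a\ne a_0$, $x\ne x_0$, and
\[ T(a,x)-T(a,x_0)-T(a_0,x)+T(a_0,x_0)=v. \]
By \eqref{eq:Mixed}, we get the following analogue of \eqref{eq:Hyperbola}:
\begin{equation} \label{eq:Near}
|\sigma_a\tau_x-v/8|<1/4.
\end{equation}
Different curves of the fan have different values of $a$ and different values of $x$. The size of the fan is therefore at most $K+K'$, defined as follows. We let $K$ be the number of $x\in[N]\setminus\{x_0\}$ for which some $a$ satisfies \eqref{eq:Near} and $|\sigma_a|\ge|\tau_x|$. We define $K'$ in the same way, with the roles of $a$ and $x$ exchanged.

Fix $a_0,x_0,v$, and condition on $t_{x_0}$ and on all of the $s_i$. Whether $x$ is counted by $K$ now depends only on $t_x$, so these events are independent. Set $j=|x-x_0|$, so that $j-1/2\le|\tau_x|\le j+1/2$. Let $A$ be the set of $a$ that satisfy the two conditions for at least one possible value of $\tau_x$. Suppose that $A$ is not empty, and let $\mu=\min_{a\in A}|\sigma_a|$. Then $\mu\ge j-1/2\ge 1/2$. Every $a\in A$ satisfies
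\[ |\sigma_a|(j-1/2)<|v|/8+1/4<\mu(j+1/2)+1/2, \]
and hence $\mu\le|\sigma_a|\le\mu+2\mu/(j-1/2)$. The numbers $\sigma_a$ are at least $1/2$ apart, so
\[ |A|\le 2\left(1+\frac{4\mu}{j-1/2}\right)\le\frac{10\mu}{j-1/2}\le\frac{20\mu}{j}. \]
For a given $a\in A$, condition \eqref{eq:Near} confines $\tau_x$ to an interval of length at most $1/(2\mu)$. This has probability at most $1/\mu$. Thus $x$ is counted with probability at most $20/j$.

It follows that $K$ is a sum of independent indicators with mean at most $\lambda=40(1+\ln N)$. For $h=\lceil 8\lambda\rceil$, the Chernoff bound gives $\Pr[K\ge h]\le(e\lambda/h)^h\le e^{-h}\le N^{-320}$. By symmetry, the same holds for $K'$. There are $O(N^4)$ triples $(a_0,x_0,v)$, so with positive probability every fan has size less than $2h=O(\log n)$.
\end{proof}

\section{Zones and wedges} \label{sec:Zones}

In the rest of the paper, $\pts$ is a set of $m$ points and $\lns$ is a set of $n$ pseudo-lines. To measure distances, we first remove the multiple crossings.

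Around every point $p$ that is in $\pts$ or is a crossing point, place a small closed axis-parallel rectangle $R_p$. We take these rectangles to be disjoint. We also require that the pseudo-lines through $p$ traverse $R_p$ from its left side to its right side, and that the other pseudo-lines miss $R_p$. Inside $R_p$, redraw the pseudo-lines through $p$ so that every two still cross exactly once and no three have a common point. The result is a \emph{simple} set of pseudo-lines, meaning that no three are concurrent. We call its crossing points \emph{vertices}.

Incidences, and the words ``through $p$'', always refer to the original drawing. The \emph{marked point} of an incidence $(p,\ell)$ is the point where $\ell$ meets the right side of $R_p$. It is not a vertex. The \emph{ray} of the incidence is the part of the redrawn $\ell$ that starts at the marked point and goes to the right.

For $u,w\in\RR^2$, let $\delta(u,w)$ be the number of redrawn pseudo-lines that do not have $u$ and $w$ strictly on the same side. This function is symmetric and satisfies the triangle inequality. For $\ell\in\lns$, set $\delta(u,\ell)=\min_{w\in\ell}\delta(u,w)$.

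We use the zone theorem for pseudo-lines (see \cite{BEPY91} and \cite{FG17}).

\begin{theorem} \label{th:Zone}
In a simple arrangement of $h+1$ pseudo-lines, the faces that have an edge on a given pseudo-line have $O(h)$ vertices in total.
\end{theorem}

The next lemma is a standard consequence, obtained with the method of \cite{CS89} (compare Sharir \cite{Sharir91}). We include a proof for our definition of $\delta$.

\begin{lemma} \label{le:Zone}
There is a constant $C_0$ such that, for every $\ell_0\in\lns$ and $z\ge 2$, at most $C_0nz$ vertices $v$ satisfy $\delta(v,\ell_0)\le z$.
\end{lemma}
\begin{proof}
Fewer than $n$ vertices lie on $\ell_0$. Let $v=\ell\cap\ell'$ be any other vertex with $\delta(v,w)\le z$ for some $w\in\ell_0$. Moving $w$ slightly along $\ell_0$, we may assume that $w$ is not a vertex.

Form a sample that contains $\ell_0$ and contains every other pseudo-line independently with probability $1/z$. Consider the event that $\ell$ and $\ell'$ are chosen, while no pseudo-line counted by $\delta(v,w)$ is chosen except for $\ell,\ell',\ell_0$. Its probability is at least $z^{-2}(1-1/z)^z\ge z^{-2}/4$.

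Suppose that this event occurs. Let $F$ be the face of the sample that has $w$ on its boundary and lies on the same side of $\ell_0$ as $v$. Then $F$ and $v$ are on the same side of every chosen pseudo-line other than $\ell$ and $\ell'$. One of the four faces around $v$ also agrees with $F$ on $\ell$ and $\ell'$. A face is determined by the side of each pseudo-line on which it lies, so $v$ is a vertex of $F$.

By Theorem \ref{th:Zone}, the faces with an edge on $\ell_0$ have $O(n/z)$ vertices in expectation. The number of possible $v$ is thus $O(z^2\cdot n/z)$.
\end{proof}

We next show that neighboring rays from a common point stay close to each other on average. Fix $p\in\pts$. Let $\ell_1,\ldots,\ell_B$ be pseudo-lines through $p$ that are consecutive along the right side of $R_p$, listed from bottom to top, and let $\rho_1,\ldots,\rho_B$ be their rays. These rays are disjoint, and no pseudo-line through $p$ crosses any of them.

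For an integer $s\ge 0$, let $S_a(s)$ be the set of the first $s$ pseudo-lines that cross $\rho_a$ (or all of them, if there are fewer than $s$). Define
\[ f_{a,b}(s)=|S_a(s)\,\triangle\,S_b(s)|. \]
Each of the two sets gains at most one element when $s$ grows by one. Therefore
\begin{equation} \label{eq:Lipschitz}
|f_{a,b}(s+1)-f_{a,b}(s)|\le 2.
\end{equation}

\begin{lemma} \label{le:Wedge}
(a) Let $u\in\rho_a$ be a point that is not a vertex, and that is preceded on $\rho_a$ by exactly $s$ vertices. Then $\delta(u,\ell_b)\le f_{a,b}(s)+B$ for every $b$. \\
(b) Let $Z$ be a positive integer and let $t=\left|\bigcup_a S_a(Z-1)\right|$. For every $1\le j<B$,
\[ \sum_{a=1}^{B-j}\ \sum_{s=0}^{Z-1}f_{a,a+j}(s)\le 4jZt. \]
\end{lemma}
\begin{proof}
(a) Choose a point $w\in\rho_b$ that is not a vertex, such that the pseudo-lines crossing $\rho_b$ before $w$ are those of $S_b(s)$. A pseudo-line that is not through $p$ has $R_p$ strictly on one side. It is therefore counted by $\delta(u,w)$ exactly when it belongs to one of $S_a(s)$ and $S_b(s)$ but not to the other. A pseudo-line through $p$ can be counted only if it is one of $\ell_1,\ldots,\ell_B$.

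(b) For $\ell\in\lns$, let $H_a(\ell)$ be the position of $\ell$ in the sequence of pseudo-lines that cross $\rho_a$. If this position exceeds $Z$, or if $\ell$ does not cross $\rho_a$, set $H_a(\ell)=Z$. For $0\le s<Z$, we have $\ell\in S_a(s)$ if and only if $H_a(\ell)\le s$. Hence
\[ \sum_{s=0}^{Z-1}f_{a,b}(s)=\sum_{\ell\in\lns}|H_a(\ell)-H_b(\ell)|. \]
Only $t$ pseudo-lines have $H_a(\ell)<Z$ for some $a$, and the others contribute nothing. By the triangle inequality, it suffices to show that each of these $t$ pseudo-lines satisfies
\begin{equation} \label{eq:Variation}
\sum_{a=1}^{B-1}|H_a(\ell)-H_{a+1}(\ell)|\le 4Z.
\end{equation}

Fix such an $\ell$, and let $a'$ and $a''$ be the smallest and largest $a$ with $H_a(\ell)<Z$. The pseudo-line $\ell$ is not through $p$, and by symmetry we may assume that it passes above $R_p$. To reach $\rho_{a'}$, it must cross $\rho_B,\rho_{B-1},\ldots,\rho_{a'}$ in this order. For $a'\le a\le a''$, let $q_a=\ell\cap\rho_a$, and let $W_a$ be the set of pseudo-lines that cross $\rho_a$ strictly before $q_a$. Then $H_a(\ell)=\min\{Z,1+|W_a|\}$, so
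\[ |H_a(\ell)-H_{a+1}(\ell)|\le|W_a\,\triangle\,W_{a+1}| \qquad \text{for } a'\le a<a''. \]

A pseudo-line belongs to $W_a$ if and only if it is not through $p$ and it strictly separates $q_a$ from $R_p$. Thus $W_a\,\triangle\,W_{a+1}$ consists of the pseudo-lines that are not through $p$ and that cross $\ell$ between $q_a$ and $q_{a+1}$. The points $q_a$ appear in order along $\ell$, and every other pseudo-line crosses $\ell$ once. The sets $W_a\,\triangle\,W_{a+1}$ are therefore disjoint, and their union is $W_{a'}\,\triangle\,W_{a''}$. This union has fewer than $2Z$ elements.

Of the remaining terms in \eqref{eq:Variation}, only those with $a=a'-1$ and $a=a''$ can be nonzero. Each of these is at most $Z$, which proves \eqref{eq:Variation}.
\end{proof}

\section{Proof of Theorem \ref{th:General}} \label{sec:Proof}

We first select a well-spread set of incidences and bound the number of close pairs. We then state a lemma on paths of one given shape. Section \ref{ssec:Proving} proves this lemma, and Section \ref{ssec:Using} sums it over the shapes.

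Set
\[ B=\left\lfloor\frac{I}{4m}\right\rfloor,\qquad g=\left\lfloor\frac{B^2}{128}\right\rfloor,\qquad \kappa=\frac{n^2}{Ig}. \]
By taking $\Delta_0$ sufficiently large, we may assume that $B\ge I/(5m)$, that $g\ge B^2/256\ge B+1$, and that $4m$ and $n$ are both at most $I/8$. In particular,
\begin{equation} \label{eq:Kappa}
\kappa=O\left(m^2n^2/I^3\right).
\end{equation}

For each $p\in\pts$, order the incidences of $p$ by the heights of their marked points. Split this sequence into \emph{bundles} of exactly $B$ consecutive incidences, leaving out fewer than $B$. There are at most $I/B$ bundles, and at most $mB\le I/4$ incidences are left out.

An incidence $(p,\ell)$ is \emph{good} if $\ell$ contains a point of $\pts$ to the right of $p$, and at least $g$ pseudo-lines cross $\ell$ strictly between $p$ and the first such point (in the original drawing). To count the good incidences we use the crossing lemma \cite{ACNS82}, in the following form (see \cite{AZ18}): every drawing of a simple graph with $m$ vertices and $e\ge 4m$ edges has at least $e^3/(64m^2)$ crossing pairs of edges.

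Consider the arcs of pseudo-lines that join consecutive points of $\pts$ and are crossed in their interior by fewer than $g$ pseudo-lines. Denote their number by $e$. They form a drawing of a simple graph on $\pts$, with at most $eg/2$ crossing pairs. Thus either $e<4m$ or $e\le m\sqrt{32g}\le mB/2$, and in both cases $e\le I/8$. At most $n\le I/8$ incidences are the last ones on their pseudo-lines. We conclude that at least $I/2$ incidences are good and belong to bundles.

A bundle is \emph{dense} if it contains at least $B/4$ good incidences. The other bundles contain at most $I/4$ good incidences in total. Let $E$ be the set of good incidences in dense bundles, so that
\[ |E|\ge I/4. \]
We say that an element of $E$ \emph{owns} the first $g$ vertices on its ray. These vertices precede the next marked point on the same pseudo-line. Hence two elements of $E$ on one pseudo-line own disjoint sets, and every vertex has at most two owners. Since each pseudo-line has fewer than $n$ vertices, we get $|E|g\le n^2$. That is, $\kappa\ge 1/4$.

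Let $\pi$ be a dense bundle and let $\ell\in\lns$. We say that the pair $(\pi,\ell)$ is \emph{$z$-close} if $\delta(u,\ell)\le z$ for the marked point $u$ of some incidence of $\pi$.

\begin{lemma} \label{le:Close}
For every $z\ge g$, the number of $z$-close pairs is at most $C_1\kappa Iz/B$, where $C_1=24C_0$.
\end{lemma}
\begin{proof}
Fix $\ell$, and let $(\pi,\ell)$ be $z$-close. Two marked points of $\pi$ are at distance at most $B$, and a vertex is at distance at most $g+1$ from the marked point of its owner. Thus every vertex $v$ that is owned by an incidence of $\pi$ satisfies $\delta(v,\ell)\le z+B+g+1\le 3z$.

By Lemma \ref{le:Zone}, there are at most $3C_0nz$ vertices within distance $3z$ of $\ell$, and each has at most two owners. A dense bundle accounts for at least $Bg/4$ pairs of an owner and a vertex. So there are at most $24C_0nz/(Bg)$ choices for $\pi$. It remains to sum over $\ell$ and to recall that $n^2/g=\kappa I$.
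\end{proof}

Consider an incidence $e=(p,\ell)\in E$ and positive integers $i$ and $j$. Let $e'=(p',\ell)$ be the $i$-th element of $E$ to the right of $e$ along $\ell$. Let $(p,\ell')$ be the incidence that is $j$ places above $e$ in the bundle of $e$. If both exist, we call the triple $(e,i,j)$ a \emph{path}. Its \emph{end} is the pair $(\pi',\ell')$, where $\pi'$ is the bundle of $e'$. Note that $\pi'$ is dense.

Since $\ell$ and $\ell'$ meet only at $p$, we have $p'\notin\ell'$. A path is determined by its end together with the point $p$. This point lies on $\ell'$ and on a common pseudo-line with $p'$. Therefore,
\begin{equation} \label{eq:Ends}
\text{at most $r(p',\ell')$ paths have the end $(\pi',\ell')$.}
\end{equation}

The following lemma is the heart of the proof. The distance that it gives is the same for all admissible $X$ and $Y$.

\begin{lemma} \label{le:Shape}
There is an absolute constant $C_2\ge 512$ such that the following holds with $z=C_2\kappa^3g$. Let $X$ and $Y$ be positive integers with $X\le I/(100n)$, $Y\le B/100$, and $XY\le B$. Then at least $IXY/6$ paths $(e,i,j)$ with $X\le i<2X$ and $Y\le j<2Y$ have a $z$-close end.
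\end{lemma}

\subsection{Proving Lemma \ref{le:Shape}} \label{ssec:Proving}

Set $Z=\lceil 200X\kappa g\rceil$ and $y=z/2$. Since $\kappa\ge 1/4$ and $C_2\ge 512$, we have
\[ 50g\le Z\le 201X\kappa g \qquad\text{and}\qquad y\ge 4g. \]
There are at least $IXY/4$ triples $(e,i,j)$ with $e\in E$, $X\le i<2X$, and $Y\le j<2Y$. We discard triples in four steps, and we lose at most $IXY/50$ in each step.

\parag{Step 1.} Discard the triples for which $e'$ does not exist. For fixed $i$ and $j$, this concerns at most $i$ elements of $E$ on each pseudo-line. Their total number is at most $2Xn\le I/50$.

\parag{Step 2.} Discard the triples for which $\ell'$ does not exist. For fixed $i$ and $j$, this concerns at most $j$ elements of each bundle. Their total number is at most $2YI/B\le I/50$.

\parag{Step 3.} The remaining triples are paths. For a path $(e,i,j)$, let $s=s(e,i)$ be the number of vertices of $\ell$ between the marked points of $e$ and $e'$. Discard the paths with $s>Z/2$.

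For a fixed $i$, a vertex of $\ell$ is counted by $s(e,i)$ for at most $i$ incidences $e$ on $\ell$. Hence
\[ \sum_e s(e,i)\le in^2\le 2X\kappa Ig. \]
Since $Z/2\ge 100X\kappa g$, for fixed $i$ and $j$ we discard at most $I/50$ paths.

\parag{Step 4.} Apply the notation of Lemma \ref{le:Wedge} to the $B$ pseudo-lines of a dense bundle $\pi$, and write $t_\pi$ for the number $t$ in part (b) of that lemma. Consider a remaining path $(e,i,j)$, where $e$ is the $a$-th incidence of $\pi$. We discard it if $f_{a,a+j}(s)>y$, where $s=s(e,i)$.

For such a path, \eqref{eq:Lipschitz} shows that $f_{a,a+j}$ is at least $y-2g\ge y/2$ at each of the $g$ arguments $s,s+1,\ldots,s+g-1$. These arguments are smaller than $Z$, since $s\le Z/2$ and $g\le Z/2$. For a fixed $e$, the numbers $s(e,i)$ differ from each other by at least $g$, because every element of $E$ owns the $g$ vertices that follow its marked point. Different values of $i$ thus give disjoint sets of arguments. By Lemma \ref{le:Wedge}(b), the number of discarded paths with a given $\pi$ and a given $j$ is at most
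\[ \frac{4jZt_\pi}{g\cdot y/2}=\frac{8jZt_\pi}{gy}. \]

A pseudo-line that is counted by $t_\pi$ is among the first $Z-1$ to cross some ray of $\pi$, so it forms a $Z$-close pair with $\pi$. By Lemma \ref{le:Close}, we have $\sum_\pi t_\pi\le C_1\kappa IZ/B$. The values of $j$ add up to at most $2Y^2$. The number of paths discarded in this step is therefore at most
\[ \frac{16Y^2Z}{gy}\cdot\frac{C_1\kappa IZ}{B}
\le 16\cdot 201^2C_1\cdot\frac{\kappa^3g}{y}\cdot\frac{XY}{B}\cdot IXY
\le\frac{32\cdot 201^2C_1}{C_2}\cdot IXY. \]
We choose $C_2$ large enough for this to be at most $IXY/50$.

\medskip
At least $(1/4-4/50)IXY>IXY/6$ paths survive the four steps. Let $u$ be the marked point of $e'$ in a surviving path. It lies on the ray of $e$, where it is preceded by exactly $s(e,i)$ vertices. By Lemma \ref{le:Wedge}(a) and Step 4,
\[ \delta(u,\ell')\le y+B\le z. \]
The end of this path is $z$-close, which completes the proof. \qed

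\subsection{Using Lemma \ref{le:Shape}} \label{ssec:Using}

Let $M$ be the largest power of two that is at most $B/100$. Then $M>B/200\ge I/(1000m)$. We apply Lemma \ref{le:Shape} with $Y=M/X$, for every power of two $X$ such that
\[ 1\le X\le\min\{M,\ I/(100n)\}. \]
There are at least $\log_2(\Delta/1000)$ such values of $X$. They correspond to dyadic boxes along a hyperbola, as in the divisor sum of Section \ref{sec:Lattice}. Different values of $X$ give different values of $i$, and hence different paths. The number of paths with a $z$-close end is thus at least
\begin{equation} \label{eq:Lower}
\frac{IM}{6}\log_2\frac{\Delta}{1000}\ \ge\ \frac{IB}{1200}\log_2\frac{\Delta}{1000}.
\end{equation}

We now count the same paths by their ends. Let $k$ be the size of the largest fan, so that $r(p,\ell)\le k$ for every non-incident pair. By \eqref{eq:Ends} and Lemma \ref{le:Close}, and since $g\le B^2$, the number of paths with a $z$-close end is at most
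\begin{equation} \label{eq:Upper}
k\cdot\frac{C_1\kappa Iz}{B}=k\cdot\frac{C_1C_2\kappa^4Ig}{B}\le C_1C_2\,k\,\kappa^4IB.
\end{equation}
Comparing \eqref{eq:Lower} with \eqref{eq:Upper} gives $k=\Omega(\kappa^{-4}\log\Delta)$. By \eqref{eq:Kappa}, this is the assertion of Theorem \ref{th:General}. \qed

\end{document}
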